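# Exact contraction coefficients under interior pointwise maximal leakage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grosse, Saeidian, Oechtering and Skoglund found the largest total-variation contraction coefficient of a kernel satisfying $c$-interior pointwise maximal leakage (PML). We find the largest contraction coefficient for every $f$-divergence, including its dependence on the reference measure. More generally, a concave strong data processing inequality holds for all such kernels if and only if it holds for at most four explicit $2\times3$ matrices. When the inputs are also restricted to the $c$-interior, we give closed-form bounds for the KL, $\chi^2$, Hellinger and hockey-stick coefficients. These bounds are exact on every nonatomic space, and on every space in the high-privacy regime.

## 1. Setting and previous results

Let $\mu$ be a finite measure on a standard Borel space $\mathcal X$, and let $U=\mu/\mu(\mathcal X)$. Fix $\varepsilon>0$ and $c$ with $\lambda:=c\mu(\mathcal X)\in(0,1)$. Let $\mathcal P$ be the set of probability measures $P\ll U$, and let $\mathcal P_c=\{P\in\mathcal P:P\ge\lambda U\}$. The class $\mathcal M$ of *$c$-interior $\varepsilon$-PML kernels* [1] is defined by
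$$K(S|x)\le e^\varepsilon (PK)(S)\qquad\text{for all }x,\text{ all events }S,\text{ and all }P\in\mathcal P_c .$$
We write $P(k)=\int k\,dP$, $\bar t=1-t$, and
$$L=e^\varepsilon,\qquad \kappa=L-1,\qquad a=L\lambda,\qquad b=L\bar\lambda,\qquad T=\frac{\kappa}{1+b}.$$

Throughout, $f$ is convex and not affine on $(0,\infty)$, with $f(1)=0$. Let $\eta_f(K)$ be the supremum of $D_f(PK\|QK)/D_f(P\|Q)$ over $P,Q\in\mathcal P$ with $0<D_f(P\|Q)<\infty$. Let $\eta_f^c(K)$ be the same supremum over $P,Q\in\mathcal P_c$. For a matrix with two rows, all input laws on two points are allowed. The subscript $\gamma\ge1$ refers to the hockey-stick divergence $E_\gamma(P\|Q)=\sup_S(P(S)-\gamma Q(S))$.

The best previous bounds known to us are the following.

1. The main theorem of [1] (Theorem 3; see also [2]) is the sharp bound $\eta_{\rm TV}(K)\le\min\{T,1\}$. It is also sharp for $\eta^c_{\rm TV}$. Since $\eta_f\le\eta_{\rm TV}$ [5], it bounds every $\eta_f$ and $\eta_f^c$.
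2. If $a<1$, then $K$ is $\log\frac b{1-a}$-locally differentially private [1, Lemma 2]. The theorem of Asoodeh and Zhang [3, Theorem 1] then gives $\eta_{\rm KL}(K)\le\kappa^2/(1-a+b)^2$.
3. By [1, Theorem 4 and Corollary 1], $\eta_\gamma(K)\le(\kappa-(\gamma-1)(1-a)_+)_+/(1+b)$, and $\eta^c_\gamma(K)=0$ for $\gamma\ge1+b$.

We assume that $U$ is not concentrated on two or fewer points; see [9] for binary alphabets. We also assume $a<2$, which is equivalent to $T<1$. For $a\ge2$ there is no contraction on $\mathcal P$: a kernel that has $(1,0)$ and $(0,1)$ among its rows and satisfies $UK=(\frac12,\frac12)$ lies in $\mathcal M$ (compare [2]).

## 2. New results

If $U$ has finite support, let $u_1\le u_2$ be its two smallest masses. Otherwise put $u_1=u_2=0$; in that case $U$ has disjoint sets of arbitrarily small positive mass. Define
$$m_1=(1-a\bar u_2)_+,\qquad m_2=(1-a\bar u_1)_+ ,$$
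$$B(m,m')=\frac1{m+m'+\kappa}\begin{pmatrix}m+\kappa&m'\\ m&m'+\kappa\end{pmatrix},\qquad B_u=B(1-au,\,1-a\bar u),$$
$$J(m,m')=\frac{\kappa^2}{\big(\sqrt{(m+\kappa)(m'+\kappa)}+\sqrt{mm'}\big)^2}.$$

Let $\mathcal F$ be the class of functions that, up to a multiple of $t-1$, have the form
$$f(t)=\int_{[0,1]}\frac{(t-1)^2}{1-s+st}\,\sigma(ds)$$
with $\sigma$ a finite nonzero positive measure. This is the standard representation of operator convex functions. The class contains $\chi^2$ ($\sigma=\delta_0$), KL ($\sigma=\bar s\,ds$) and squared Hellinger distance ($\sigma=\frac2\pi\sqrt{s\bar s}\,ds$).

**Theorem 1 (every $f$-divergence).** Let $S_f=\sup_{K\in\mathcal M}\eta_f(K)$.

(a) If $a\bar u_1<1$, put $\beta=(m_1+m_2+\kappa)/(1+2b)$. Then
$$S_f=\max\{\eta_f(B_{u_1}),\ \eta_f(B_{u_2}),\ \beta\,\eta_f(B(m_1,m_2))\}.$$
For $f\in\mathcal F$ this equals $\max\{J(1-au_1,m_2),\ \beta J(m_1,m_2)\}$, which is strictly less than $T$.

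(b) If $a\bar u_1\ge1$, then $S_f=T$ for every $f$.

(c) In both cases $S_\gamma=(\kappa-(\gamma-1)m_2)_+/(1+b)$.

The main theorem of [1] is the case $f(t)=|t-1|/2$. Part (c) shows that [1, Theorem 4] is sharp when $U$ has infinite support, and gives the sharp replacement on finite alphabets. For infinite support and $a<1$, part (a) reads
$$S_{\rm KL}=\frac{\kappa^2}{\min\{(\sqrt{Lb}+\sqrt{1-a})^2,\ (1+2b)(1-a+b)\}}.$$

In statistical applications the inputs lie in $\mathcal P_c$. This restriction does not change the total-variation coefficient, but it can change the others substantially. Put $u_*=\max\{u_1,1-1/a\}$. For $u\in[u_*,\frac12]$, write $\ell=\lambda\bar u$, $m=1-au$ and $m'=1-a\bar u$, and define
$$\Lambda(u)=\begin{cases}J(m,m')&\text{if }L\ell^2m\le\bar\ell\,m'(m+\kappa),\\ \kappa^2\ell/(\ell+b)&\text{otherwise,}\end{cases}$$
$$H_\gamma(u)=\begin{cases}\dfrac{\kappa\bar\lambda-(\gamma-1)\bar\ell}{(1+b)(\bar\lambda-(\gamma-1)\ell)}&\text{if }(\gamma-1)\bar\ell<\kappa\bar\lambda,\\ 0&\text{otherwise.}\end{cases}$$

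**Theorem 2 (inputs in the $c$-interior).** For all $K\in\mathcal M$, $f\in\mathcal F$ and $\gamma\ge1$,
$$\eta_f^c(K)\le\Lambda(u_*),\qquad \eta^c_\gamma(K)\le H_\gamma(u_*).$$
Conversely, if some set has positive mass $u\in[u_*,\frac12]$, then a single binary-output kernel in $\mathcal M$ has $\eta_f^c\ge\Lambda(u)$ and $\eta_\gamma^c\ge H_\gamma(u)$ for all such $f$ and $\gamma$.

The upper bounds are the exact suprema over $\mathcal M$ whenever $a\bar u_1\le1$ or some set has mass $1-1/a$.

In particular, for every nonatomic $U$,
$$\sup_{K\in\mathcal M}\eta^c_{\rm KL}(K)=\begin{cases}\kappa^2/(\sqrt{Lb}+\sqrt{1-a})^2&\text{if }\lambda^2\le\bar\lambda(1-a),\\ \kappa^2\lambda/(\lambda+b)&\text{if }0\le\bar\lambda(1-a)<\lambda^2,\\ \kappa^2/(1+Lb)&\text{if }1\le a<2.\end{cases}$$

For example, take $U$ nonatomic, $\lambda=0.8$ and $L=1.1$. The previous KL bound is about $0.082$. The exact values are about $0.0204$ on $\mathcal P$ and $0.0078$ on $\mathcal P_c$. The gain can be arbitrarily large: for $\lambda=1/L$ and $\varepsilon\to0$, the previous bound on $\eta^c_{\rm KL}$ is asymptotic to $\varepsilon$, while the exact value is asymptotic to $\varepsilon^2$.

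Theorem 2 makes no claim for other $f$. It also leaves the exact value open when $a\bar u_1>1$ and no set has mass $1-1/a$.

Theorem 1 comes from a structural result that also covers nonlinear inequalities. Put
$$u_3=1-u_1-u_2,\qquad \theta_i=\min\Big\{1,\frac{1-au_i}{au_3}\Big\}\ \ (i=1,2),\qquad \omega=\theta_1+\theta_2-1 .$$
Since $a<2$ and $u_1,u_2<\frac12$, we have $au_i<1$ for $i=1,2$, and $\omega>0$. Consider the polygon
$$\Pi=\{g\in[0,1]^2:\ n(g):=1-a(u_1g_1+u_2g_2)\ge0\}.$$
It has at most four nonzero vertices, including $(1,0)$ and $(0,1)$. For a vertex $g$, put $\alpha_1=\bar\theta_2g_1+\theta_2g_2$ and $\alpha_2=\theta_1g_1+\bar\theta_1g_2$. Define
$$W_g=\frac1{Z_g}\begin{pmatrix}\alpha_1(m_1+\kappa)&\alpha_2m_2&\omega(n(g)+\kappa g_1)\\ \alpha_1m_1&\alpha_2(m_2+\kappa)&\omega(n(g)+\kappa g_2)\end{pmatrix},$$
where $Z_g$ is the common row sum. (The row sums agree by (3) below.)

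**Theorem 3 (all concave inequalities).** Let $D_f,D_{\tilde f}$ be any two $f$-divergences, and let $\Psi:[0,\infty)\to[0,\infty)$ be concave. The inequality
$$D_f(PK\|QK)\le\Psi\big(D_{\tilde f}(P\|Q)\big)\quad\text{for all inputs with }D_{\tilde f}(P\|Q)<\infty$$
holds for every $K\in\mathcal M$ if and only if it holds for $K=W_g$ at every nonzero vertex $g$ of $\Pi$.

Our proofs use three established ideas. Decomposing private kernels into extremal columns goes back to [4], and to [8] for PML. The reduction to binary inputs is due to Ordentlich and Polyanskiy [7]. Bounding an eigenvalue by a Dobrushin coefficient is classical [11].

## 3. Preliminaries

We may assume $f\ge0$, by adding a multiple of $t-1$. An $f$-divergence is jointly convex and lower semicontinuous, and it is the supremum of its values over finite partitions [10, Chapter 7]. The class $\mathcal M$ is closed under post-processing. **It therefore suffices to prove all upper bounds for kernels with finitely many outputs.**

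Call $k_y=K(y|\cdot)$ a column. After deleting a null set, the infimum of each column equals its essential infimum. If $U$ has finite support, we keep only the support. Since
$$\inf_{P\in\mathcal P_c}P(k)=\lambda U(k)+\bar\lambda\operatorname*{ess\,inf}k,$$
each column of a kernel in $\mathcal M$ lies in the convex cone
$$\mathcal C=\{k\ge0\text{ bounded}:\ \sup k\le aU(k)+b\inf k\}.\tag{1}$$
Conversely, any kernel whose columns lie in $\mathcal C$ belongs to $\mathcal M$.

**Lemma 1.** For $g:\mathcal X\to[0,1]$ with $aU(g)\le1$, put $k[g]=1-aU(g)+\kappa g$. Then $k[g]\in\mathcal C$. Conversely, each nonzero $k\in\mathcal C$ is a positive multiple of such a $k[g]$, with
$$g=\frac{k-\inf k}{D},\qquad D=aU(k)+(b-1)\inf k .$$

*Proof.* Let $n=1-aU(g)\ge0$. Then
$$aU(k[g])+b\inf k[g]\ge Ln+\kappa(1-n)=n+\kappa\ge\sup k[g].$$
For the converse, let $k_0=\inf k$. By (1), $D\ge\sup k-k_0$. Also $D=a(U(k)-k_0)+\kappa k_0\ge\kappa k_0$. Hence $D>0$ and $0\le g\le1$. Finally, $1-aU(g)=\kappa k_0/D\ge0$, so $k[g]=\kappa k/D$. ∎

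**Lemma 2.** Let $K\in\mathcal M$, $k=K(S|\cdot)$, $k_0=\inf k$ and $\Delta=\sup k-k_0$. Then $\Delta\le T$. If $\Delta>0$ and $h=(k-k_0)/\Delta$, then
$$U(h)\le\bar u_1,\qquad \kappa k_0\ge\Delta\,(1-aU(h))_+ .$$

*Proof.* Adding (1) for $k$ and for $1-k$ gives $\Delta\le T$; this is the argument of [1]. If $u_1>0$, then $h$ vanishes at a point of mass at least $u_1$, so $U(h)\le\bar u_1$. The last inequality is (1) for $k=k_0+\Delta h$, together with $k_0\ge0$. ∎

The squared maximal correlation is
$$\rho^2(Q,K)=\sup\Big\{\sum_y\frac{Q(\phi k_y)^2}{Q(k_y)}:\ Q(\phi)=0,\ Q(\phi^2)\le1\Big\}.$$
The next lemma is standard; compare [6].

**Lemma 3.** Let $f\in\mathcal F$ and $R_s=sP+\bar sQ$. If $D_f(P\|Q)<\infty$, then
$$D_f(PK\|QK)\le\sup_{s\in[0,1]}\rho^2(R_s,K)\,D_f(P\|Q).$$
If $K$ has two rows and $Q$ has full support, the ratio of these divergences tends to $\rho^2(Q,K)$ as $P\to Q$.

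*Proof.* In terms of densities, $D_f(P\|Q)=\int\sigma(ds)\int (p-q)^2/r_s$, and likewise for the outputs. Apply the definition of $\rho^2(R_s,K)$ to $\phi=(p-q)/r_s$. The second statement follows from Taylor expansion, since $f$ is smooth and $f''(1)>0$. ∎

For the matrix $B(m,m')$ and the input $(q,\bar q)$, put $r=q/\bar q$. Direct computation gives
$$\rho^2=\frac{\kappa^2q\bar q}{(m+\kappa q)(m'+\kappa\bar q)}=\frac{\kappa^2}{m'(m+\kappa)r+m(m'+\kappa)/r+(m+\kappa)(m'+\kappa)+mm'}.\tag{2}$$
For $m,m'>0$, this increases in $r$ until $r^2=\frac{m(m'+\kappa)}{m'(m+\kappa)}$ and then decreases. Its maximum is $J(m,m')$. By Lemma 3, $\eta_f(B(m,m'))=J(m,m')$ for $f\in\mathcal F$.

## 4. Proof of Theorem 3

Give $\{1,2,3\}$ the weights $(u_1,u_2,u_3)$, and let $\mathcal C_3\subset\mathbb R^3$ be the corresponding cone (1). The maximum and minimum are taken over all three coordinates, even when some weights vanish. Lemma 1 holds for $\mathcal C_3$ with the same proof.

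Identify $g\in\Pi$ with $(g_1,g_2,0)$. Put $e_1=(1,0,\theta_1)$ and $e_2=(0,1,\theta_2)$. The first two coordinates of $k[e_1]$ are $(m_1+\kappa,m_1)$, and those of $k[e_2]$ are $(m_2,m_2+\kappa)$. Checking each coordinate gives
$$\alpha_1(g)e_1+\alpha_2(g)e_2+\omega g=(\theta_1g_1+\theta_2g_2)\,(1,1,1).\tag{3}$$

Let $N_g$ be the $3\times3$ matrix with columns $\alpha_1k[e_1]$, $\alpha_2k[e_2]$ and $\omega k[g]$. These columns lie in $\mathcal C_3$. By (3), all row sums equal the same number $Z_g>0$. The top two rows of $N_g$ form $Z_gW_g$. We also allow the vertex $g=0$; the two rows of $W_0$ are equal.

### Necessity

Suppose $u_1>0$. Let $A_1,A_2$ be the two smallest atoms and $A_3$ the rest of the space. Use row $i$ of $N_g/Z_g$ on $A_i$. This kernel lies in $\mathcal M$, and on mixtures of $U(\cdot|A_1)$ and $U(\cdot|A_2)$ it acts as $W_g$. So the inequality holds for $W_g$.

If $u_1=u_2=0$, make the same construction with disjoint sets of small positive masses $u_1',u_2'$. The polygon remains the unit square, and the resulting matrices converge to $W_g$ as $u_1',u_2'\to0$. The inequality passes to the limit by lower semicontinuity of $D_f$.

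### Sufficiency

**Proposition 4.** Let $K\in\mathcal M$ have finitely many outputs, and let $K_{xx'}$ consist of its rows at two distinct points. After possibly exchanging $x$ and $x'$,
$$K_{xx'}=\sum_g\pi_gW_gR_g,$$
where $\pi$ is a probability vector on the vertices of $\Pi$ and each $R_g$ is a stochastic matrix.

*Proof.* **Step 1: reduction to three rows.** Order the points so that $U(\{x\})\ge u_1$ and $U(\{x'\})\ge u_2$. Then $V=(U-u_1\delta_x-u_2\delta_{x'})/u_3$ is a probability measure. The vectors $(k_y(x),k_y(x'),V(k_y))$ lie in $\mathcal C_3$ and sum to $(1,1,1)$.

**Step 2: lowering the third row.** We claim that for each $(p,q,s)\in\mathcal C_3$ there is $s'\le s$ such that $(p,q,s')$ is a nonnegative combination of $k[e_1]$, $k[e_2]$ and the $k[g]$ with $g$ a vertex of $\Pi$. Assume $p\ge q$; the other case is symmetric.

Suppose first that $(p,q,s')\in\mathcal C_3$ for some $s'\le\min\{s,q\}$. By Lemma 1, this vector is a multiple of $k[g]$ for some $g\in\Pi$. The claim follows because $g\mapsto k[g]$ is affine.

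Otherwise $s>q$, and the function
$$\Phi(t)=a(u_1p+u_2q+u_3t)+bq-\max\{p,t\}$$
satisfies $\Phi(q)<0\le\Phi(s)$. Let $s'$ be its first zero in $(q,s]$. If $s'>p$, then $\Phi(p)<0$ and the slope $au_3-1$ of $\Phi$ on $[p,\infty)$ is positive. This contradicts $\Phi(p)\ge(au_3-1)p$. Hence $q<s'\le p$.

Lemma 1 now applies to $(p,q,s')$ with $D=p-q$. It gives $g=(1,0,\tau)$ with $0\le\tau\le\theta_1$. This point lies on the segment from $(1,0,0)$ to $e_1$, which proves the claim.

**Step 3: restoring the third row sum.** Given nonnegative weights $v_1,v_2,(w_g)$, form the matrix with columns $v_ik[e_i]$ and $w_gk[g]$. Call the weights *admissible* if the top two rows form a stochastic matrix of which $K_{xx'}$ is a post-processing. The vector of row sums is a constant vector plus $\kappa z$, where
$$z=v_1e_1+v_2e_2+\sum_gw_g\,g .$$
So admissible weights have $z_1=z_2$. Applying Step 2 to every output and collecting the weights gives admissible weights with $z_3\le z_1$.

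Let $(p,q)$ be the first two coordinates of $k[g]$, with $g\in\Pi$. The third coordinate of $k[g]$ is the smallest. If $p\ge q$, then (1) gives $p\le a(\bar u_2p+u_2q)+bq$, and hence $m_1p\le(m_1+\kappa)q$. Similarly, $m_2q\le(m_2+\kappa)p$ if $q\ge p$. Thus $(p,q)$ is a nonnegative combination of $(m_1+\kappa,m_1)$ and $(m_2,m_2+\kappa)$.

For $t\in[0,1]$, replace a fraction $t$ of every column $w_gk[g]$ by the combination of $k[e_1]$ and $k[e_2]$ with the same first two coordinates. The old top rows are recovered by splitting and merging the new columns, so the weights remain admissible. At $t=1$ all $w_g$ vanish, so $v_1=v_2$ and $z_3-z_1=\omega v_1\ge0$. By continuity, some admissible weights have $z_1=z_2=z_3$.

**Step 4: grouping the columns.** For these weights, put $d_i=v_i-\sum_gw_g\alpha_i(g)/\omega$. By (3), the vector $d_1e_1+d_2e_2$ is constant. Hence $d_1=d_2=(\theta_1+\theta_2)d_1$, and $\omega>0$ forces $d_1=d_2=0$.

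Our matrix is therefore obtained by placing the blocks $(w_g/\omega)N_g$ side by side and merging columns. Take $\pi_g=w_gZ_g/\omega$. ∎

Assume now that the inequality of Theorem 3 holds for every $W_g$; it is trivial for $W_0$. By Proposition 4, convexity and data processing, it holds for every $K_{xx'}$.

It remains to pass to arbitrary inputs. We give the reduction of [7] in a form valid on general spaces. Let $P\ne Q$ have densities $p,q$. Put $t={\rm TV}(P,Q)$ and $\nu_\pm=(p-q)_\pm U/t$. For $p(x)>q(x)$ and $p(x')<q(x')$, define
$$P_{xx'}=\frac{p(x)\,\delta_x}{|p-q|(x)}+\frac{p(x')\,\delta_{x'}}{|p-q|(x')},\qquad Q_{xx'}=\frac{q(x)\,\delta_x}{|p-q|(x)}+\frac{q(x')\,\delta_{x'}}{|p-q|(x')}.$$
These two measures have equal mass. Moreover $P=t\iint P_{xx'}\,d\nu_+d\nu_-+P|_{\{p=q\}}$, and likewise for $Q$.

After normalization, $(P,Q)$ is thus a mixture of pairs $(P_i,Q_i)$ that are either equal or supported on two points. The likelihood ratio at each point is unchanged, so $\mathbb E_iD_{\tilde f}(P_i\|Q_i)=D_{\tilde f}(P\|Q)$. By convexity of $D_f$ and concavity of $\Psi$,
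$$D_f(PK\|QK)\le\mathbb E_iD_f(P_iK\|Q_iK)\le\mathbb E_i\Psi\big(D_{\tilde f}(P_i\|Q_i)\big)\le\Psi\big(D_{\tilde f}(P\|Q)\big).\qquad∎$$

## 5. Proof of Theorem 1

Theorem 3 with $\tilde f=f$ and linear $\Psi$ gives $S_f=\max_g\eta_f(W_g)$. By (3) and $\kappa-a=b-1$,
$$Z_g=\alpha_1+\alpha_2+\omega+(b-1)(\theta_1g_1+\theta_2g_2).$$
In particular $Z_{(1,0)}=\theta_1(1+b)$, so the second column of $W_{(1,0)}$ is
$$\frac{1}{1+b}\,(m_2,\ m_2+\kappa)^{\mathsf T}.\tag{4}$$

**(a)** Here $m_1\ge m_2>0$, so $\theta_1=\theta_2=\omega=1$. Since $u_1+u_2\le\bar u_1$, the polygon $\Pi$ is the unit square. Up to relabelling and a zero column, $W_{(1,0)}=B_{u_1}$ and $W_{(0,1)}=B_{u_2}$. Also $Z_{(1,1)}=1+2b$, so $W_{(1,1)}$ is $B(m_1,m_2)$ followed by an erasure of probability $1-\beta$. This erasure multiplies every $f$-divergence by $\beta$, which proves the first formula.

For $f\in\mathcal F$, use $\eta_f(B(m,m'))=J(m,m')$ and the identity
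$$(m+\kappa)(m'+\kappa)=\kappa(m+m'+\kappa)+mm'.$$
For $B_u$ we have $m+m'+\kappa=1+b$, while $mm'=1-a+a^2u\bar u$ increases on $[0,\frac12]$. Hence $\eta_f(B_{u_1})\ge\eta_f(B_{u_2})$. The identity also gives $J(m,m')<\kappa/(m+m'+\kappa)$ when $mm'>0$. So both terms in the stated maximum are less than $T$.

**(b)** The upper bound is $\eta_f\le\eta_{\rm TV}\le T$. For the lower bound, note that $m_2=0$. By (4), merging the first and third columns of $W_{(1,0)}$ gives the matrix with rows $(1,0)$ and $(1-T,T)$.

Choose $r>0$ with $f(r)>0$, and put $d(s)=D_f({\rm Ber}(rs)\|{\rm Ber}(s))$. Near $0$, the function $d$ is finite and convex, with $d(0)=0$ and $d(s)\ge sf(r)$. Thus $0<d'(0+)<\infty$. The contraction ratio for this input pair is $d(Ts)/d(s)$, which tends to $T$ as $s\to0$.

**(c)** The lower bound follows from (4), using point-mass inputs. For the upper bound, use the notation of Lemma 2. If $\Delta=0$, then $(P-\gamma Q)(k)\le0$. Otherwise,
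$$(P-\gamma Q)(k)=\Delta\xi-(\gamma-1)k_0,\qquad \xi:=(P-\gamma Q)(h)\le E_\gamma(P\|Q)\le1.\tag{5}$$
Lemma 2 gives $k_0\ge\Delta m_2/\kappa$ and $\Delta\le T$. Therefore
$$(P-\gamma Q)(k)\le T\big(1-(\gamma-1)m_2/\kappa\big)_+\,E_\gamma(P\|Q).$$
Taking the supremum over $S$ completes the proof. ∎

## 6. Proof of Theorem 2

The reduction to binary inputs is unavailable here, because two-point laws do not lie in $\mathcal P_c$. Instead we bound the maximal correlation by the product of the Dobrushin coefficients of the kernel and of its Bayes reversal. After optimization, this bound is exact.

### Upper bound for $f\in\mathcal F$

The set $\mathcal P_c$ is convex. By Lemma 3, it suffices to show $\rho^2(Q,K)\le\Lambda(u_*)$ for each $Q\in\mathcal P_c$.

**Step 1: the product bound.** Discard zero columns, and assume $\rho^2>0$. Let $Q_y=k_yQ/Q(k_y)$ be the posterior given $y$, and put $\delta=\max_{y,y'}{\rm TV}(Q_y,Q_{y'})$.

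The map $\varphi\mapsto K\varphi=\sum_y\varphi(y)k_y$ from $L^2(QK)$ to $L^2(Q)$ has adjoint $(K^*\phi)(y)=Q_y(\phi)$. So $\rho^2$ is the largest eigenvalue of $K^*K$ on mean-zero functions. Let $\varphi$ be a corresponding eigenfunction, and write $\operatorname{osc}=\sup-\inf$. By Lemma 2,
$$\rho^2\operatorname{osc}\varphi=\operatorname{osc}(K^*K\varphi)\le\delta\operatorname{osc}(K\varphi)\le\delta T\operatorname{osc}\varphi .$$
Hence $\rho^2\le T\delta$.

**Step 2: how far a posterior can move.** Fix $A$ with $u=U(A)\in(0,1)$. Then $q=Q(A)$ lies in $[\lambda u,1-\lambda\bar u]$. Put $m=(1-au)_+$ and $m'=(1-a\bar u)_+$. For a column $k=k_y$, let $k_A$ and $k_{A^c}$ be its conditional $Q$-averages.

The law $P=\lambda U|_A+(1-\lambda u)Q(\cdot|A^c)$ lies in $\mathcal P_c$, since $1-\lambda u\ge\bar q$. Privacy with respect to $P$ gives
$$\sup k\le LP(k)\le au\sup k+(L-au)k_{A^c}.$$
Thus $mk_A\le(m+\kappa)k_{A^c}$, and so
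$$Q_y(A)=\frac{qk_A}{qk_A+\bar qk_{A^c}}\le\frac{q(m+\kappa)}{m+\kappa q}=q+\frac{\kappa q\bar q}{m+\kappa q}.$$
Applying the same bound to $A^c$ yields
$$|Q_y(A)-Q_{y'}(A)|\le\Theta(u,q):=\frac{\kappa q\bar q}{m+\kappa q}+\frac{\kappa q\bar q}{m'+\kappa\bar q}.$$
By symmetry we may take $u\in[u_1,\frac12]$. It remains to prove $T\Theta(u,q)\le\Lambda(u_*)$.

**Step 3: masses below $u_*$.** The case $u<u_*$ arises only if $u_*=1-1/a$. Then for $u\le u_*$ we have $m'=0$ and $m>0$. So $\Theta=q(m+\kappa)/(m+\kappa q)$, which increases in $q$. At the largest value $q=1-\lambda\bar u$,
$$\frac\Theta{1-\Theta}=\frac{q(m+\kappa)}{\bar q\,m}=\frac{b+au}{1-au}\Big(1+\frac b{a\bar u}\Big).$$
This increases in $u$. We may therefore assume $u\ge u_*$.

**Step 4: the remaining masses.** Consider the parallelogram
$$u_*\le u\le1-u_*,\qquad \lambda u\le q\le1-\lambda\bar u .$$
On it $m+m'+\kappa=1+b$, so
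$$T\Theta=F(u,q):=\frac{\kappa^2q\bar q}{(1-au+\kappa q)(1-a\bar u+\kappa\bar q)}.$$
For fixed $q$, the denominator is positive and concave in $u$. Hence $F$ attains its maximum on the boundary.

On the side $\bar q=\lambda\bar u$, the two factors in the denominator are $\bar q+b$ and $q$. There $F=\kappa^2\bar q/(\bar q+b)$, which is largest at $u=u_*$. Since $F(u,q)=F(\bar u,\bar q)$, the overall maximum is attained on the side $u=u_*$.

Finally, fix any $u\in[u_*,\frac12]$. Then $m\ge m'$, so the peak of (2) has $r\ge1$, with $r=\infty$ if $m'=0$. It therefore lies to the right of the lower endpoint $q=\lambda u$. It is admissible exactly when $r\le\bar\ell/\ell$. Since $m'+\kappa=L\bar\ell$, this condition is
$$L\ell^2m\le\bar\ell\,m'(m+\kappa).$$
If it holds, the maximum over $q$ is $J(m,m')$. Otherwise the maximum is at $\bar q=\ell$ and equals $\kappa^2\ell/(\ell+b)$. Thus
$$\max_{\lambda u\le q\le1-\ell}F(u,q)=\Lambda(u).\tag{6}$$
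Taking $u=u_*$ proves the upper bound.

### Upper bound for $E_\gamma$

Let $P,Q\in\mathcal P_c$ with $E_\gamma(PK\|QK)>0$. Apply (5) to an event attaining this divergence; then $\Delta>0$ and $\xi>0$.

Put $s=\lambda U(h)\le\lambda\bar u_1$. Since $P(h)\le s+\bar\lambda$ and $Q(h)\ge s$, we have $0<\xi\le\bar\lambda-(\gamma-1)s$. Lemma 2 gives
$$0<\frac{E_\gamma(PK\|QK)}{E_\gamma(P\|Q)}\le\Delta-\frac{(\gamma-1)k_0}\xi\le\frac1{1+b}\Big(\kappa-\frac{(\gamma-1)(1-Ls)_+}{\bar\lambda-(\gamma-1)s}\Big).\tag{7}$$

Let $\ell=\lambda\bar u_*=\min\{\lambda\bar u_1,1/L\}$. Either $s\le\ell$, or $s>\ell=1/L$. In both cases, positivity of the right side of (7) gives
$$\kappa\bar\lambda>(\gamma-1)\max\{1-s,\kappa s\}\ge(\gamma-1)\bar\ell .$$
So we are in the first case of the definition of $H_\gamma(u_*)$. Since $\bar\ell\ge\kappa/L$, we also have $\gamma-1<b$.

Consequently $s\mapsto(1-Ls)/(\bar\lambda-(\gamma-1)s)$ has a positive denominator and is decreasing on $[0,1/L]$. The right side of (7) is therefore at most its value at $s=\ell$, which is $H_\gamma(u_*)$.

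### Sharpness

Let $U(A)=u\in[u_*,\frac12]$ with $u>0$. Take the binary mechanism of [1], with columns $k[1_A]/(1+b)$ and $k[1_{A^c}]/(1+b)$. It lies in $\mathcal M$ by Lemma 1, and its two distinct rows form $B_u$.

The laws $Q^{(q)}=qU(\cdot|A)+\bar qU(\cdot|A^c)$ lie in $\mathcal P_c$ for $\lambda u\le q\le1-\ell$. Perturb $q$ in the interior of this interval. Lemma 3, (2) and (6) give $\eta_f^c\ge\Lambda(u)$.

If $H_\gamma(u)>0$, take $P=Q^{(\lambda u)}$ and $Q=Q^{(1-\ell)}$. Then $E_\gamma(P\|Q)=\bar\lambda-(\gamma-1)\ell>0$, and the second output gives
$$E_\gamma(PK\|QK)\ge\frac{\kappa\bar\lambda-(\gamma-1)\bar\ell}{1+b}.$$
Hence $\eta^c_\gamma\ge H_\gamma(u)$.

Under the exactness hypothesis of the theorem, either $u_*>0$ and some set has mass $u_*$, or $u_*=u_1=0$. In the first case take $u=u_*$. In the second let $u\downarrow0$, noting that $\Lambda$ is continuous by (6) and that $H_\gamma$ is continuous wherever it is positive. ∎

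## References

[1] L. Grosse, S. Saeidian, T. J. Oechtering, M. Skoglund, *Contraction and statistical inference under privacy for uniformly bounded distributions*, arXiv:2609.28297, 2026.

[2] L. Grosse, S. Saeidian, T. J. Oechtering, M. Skoglund, *Dobrushin coefficients of private mechanisms beyond local differential privacy*, arXiv:2601.09498, 2026.

[3] S. Asoodeh, H. Zhang, *Contraction of locally differentially private mechanisms*, IEEE J. Sel. Areas Inf. Theory 5 (2024), 385–395.

[4] P. Kairouz, S. Oh, P. Viswanath, *Extremal mechanisms for local differential privacy*, J. Mach. Learn. Res. 17 (2016).

[5] J. E. Cohen, J. H. B. Kemperman, G. Zbăganu, *Comparisons of Stochastic Matrices*, Birkhäuser, 1998.

[6] M.-D. Choi, M. B. Ruskai, E. Seneta, *Equivalence of certain entropy contraction coefficients*, Linear Algebra Appl. 208/209 (1994).

[7] O. Ordentlich, Y. Polyanskiy, *Strong data processing constant is achieved by binary inputs*, IEEE Trans. Inf. Theory 68 (2022); arXiv:2010.01987.

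[8] L. Grosse, S. Saeidian, T. J. Oechtering, *Extremal mechanisms for pointwise maximal leakage*, arXiv:2310.07381, 2023.

[9] L. Grosse, S. Saeidian, M. Skoglund, T. J. Oechtering, *Privacy mechanism design based on empirical distributions*, arXiv:2509.22428, 2025.

[10] Y. Polyanskiy, Y. Wu, *Information Theory: From Coding to Learning*, Cambridge University Press, 2025.

[11] E. Seneta, *Non-negative Matrices and Markov Chains*, 2nd ed., Springer, 1981.
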